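# Independent blocks for annealed Langevin diffusions: a short proof of the Andrieu–Ridgway–Whiteley theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrieu, Ridgway and Whiteley proved a central limit theorem for additive functionals of slowly varying Langevin diffusions, with running time polynomial in the dimension. We give a short proof. One coupling inequality shows that the functional is close in $L^2$ to a sum of independent centred variables, and the classical Berry–Esseen theorem finishes the argument. The proof needs less regularity and gives an explicit rate. We also reprove their variance and bias bounds without Kolmogorov equations. The printed statements need three corrections, each of which we justify by a counterexample.

## 1. Setting and results

Fix $p\ge1$. Let $X$ solve, in $\mathbb R^d$ and for $t\in[0,1]$,
$$dX_t=-\epsilon^{-1}\nabla U_t(X_t)\,dt+\sqrt{2/\epsilon}\,dB_t, \tag{1}$$
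with $X_0$ independent of the Brownian motion $B$. Write $\mu_t$ for the law of $X_t$, $P_{s,t}$ for the transition operators, and $\pi_t$ for the probability density proportional to $e^{-U_t}$.

We write $\|\cdot\|_k$ for the $L^k(\mathbb P)$ norm, and $[g]=\sup_{t,x}|g_t(x)|/(1+|x|^{2p})$. The following conditions are assumed throughout. Both follow from the assumptions of [ARW].

**(U)** Each $U_t$ is $C^2$, with $KI\preceq\nabla^2U_t\preceq LI$ for some $0<K\le L$. With $x_t^\star$ the minimiser of $U_t$,
$$|\nabla U_t(x)-\nabla U_s(x)|\le M|t-s|\sqrt{1+|x-x^\star_{s\wedge t}|^2}.$$

**(F)** The function $f_t(x)$ is continuous, is $C^1$ in $x$ with $[\nabla f]<\infty$, and satisfies $\pi_tf_t=0$.

For $h\in(0,1]$, let $m$ give mass $h$ to each point $kh$, $0\le k<\lfloor1/h\rfloor$. For $h=0$, let $m$ be Lebesgue measure on $[0,1]$. We study
$$S=\int f_t(X_t)\,m(dt).$$
For $k>0$ put $\tau(k)=h/(1-e^{-kh/\epsilon})$, read as $\epsilon/k$ when $h=0$. Then, for every $t_0$,
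$$\int_{t\ge t_0}e^{-k(t-t_0)/\epsilon}\,m(dt)\le\tau(k)\le h+\epsilon/k. \tag{2}$$

Let $Q^s$ be the semigroup generated by $\Delta-\nabla U_s\cdot\nabla$, and let $\rho_s(u)=\pi_s(f_s\,Q^s_uf_s)$. Define
$$\varsigma_0(s)=2\int_0^\infty\rho_s(u)\,du,\qquad \varsigma_\ell(s)=\ell\sum_{k\in\mathbb Z}\rho_s(|k|\ell)\quad(\ell>0),\qquad \sigma_\ell^2=\int_0^1\varsigma_\ell(s)\,ds.$$
Lemma 2 below, with $I=[0,1)$, shows that these agree with the asymptotic variances defined as limits in [ARW]. Finally, let
$$\operatorname{Kol}(T)=\sup_w|\mathbb P(T\le w)-\Phi(w)|,$$
where $\Phi$ is the standard normal distribution function.

### 1.1 Previous work

The main results of [ARW] are a central limit theorem as $d\to\infty$ (Theorem 4 there) and variance and bias bounds (Theorem 1 there). To my knowledge, theirs is the only proof of this limit theorem. It occupies their Sections 2–3 and Appendices B–D, and uses:

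- second-order regularity of the stochastic flow and Kolmogorov equations;
- Poincaré inequalities for the laws $\mu_t$;
- Poisson equations and Hölder continuity in time of their solutions;
- a quantitative martingale central limit theorem;
- an eight-term decomposition of the variance.

Related limit theorems do not cover this regime. Dahlhaus, Richter and Wu [DRW] treat a fixed locally stationary model. Williams and Hafouta [WH] obtain optimal Berry–Esseen rates for locally stationary Markov chains, but assume bounded observables and uniform contraction in total variation.

### 1.2 The central limit theorem

**Theorem A.** Suppose that $f$ is also $C^1$ in $t$. Let $\epsilon\le1$, $\lambda=h/\epsilon$, $\ell\in\{0,\lambda\}$ and $\theta=\epsilon^{1/10}+|\lambda-\ell|$. Let $\Lambda\ge2$ be an upper bound for
$$d,\quad K^{-1},\quad M,\quad \sup_t|x_t^\star|,\quad[\nabla f],\quad[\partial_tf],\quad\mathbb E|X_0|^{4p+2},\quad\lambda,\quad\sigma_\ell^{-1}.$$
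There is $N$, depending only on $p$, such that
$$\Big|\operatorname{var}\Big(\frac S{\sqrt\epsilon}\Big)-\sigma_\ell^2\Big|\le\Lambda^N\theta,\qquad \operatorname{Kol}\Big(\frac S{\sigma_\ell\sqrt\epsilon}\Big)\le\Lambda^N\theta^{2/3}.$$

Say that a law $\nu$ satisfies PI($c$) if $\operatorname{var}_\nu g\le c\,\nu(|\nabla g|^2)$ for all smooth bounded $g$ with bounded derivatives. By mollification and cutoff, the inequality then holds for every $C^1$ function in $L^2(\nu)$.

**Corollary B** ([ARW, Theorem 4]). Fix $\ell\ge0$. Take $h=\ell\epsilon$ if $\ell>0$, and $h=O(\epsilon^{1+b})$ for a fixed $b>0$ if $\ell=0$. Suppose that, for each $d$, $f$ is $C^1$ in $t$ and $\mu_0$ satisfies PI($1/K_0$). Suppose also that
$$K^{-1},\quad K_0^{-1},\quad M,\quad\sup_t|x_t^\star|,\quad[\nabla f],\quad[\partial_tf],\quad\mathbb E|X_0|^{4p},\quad\sigma_\ell^{-1}$$
grow at most polynomially in $d$. Then there is $a>0$ such that, whenever $\epsilon=O(d^{-a})$, both left-hand sides in Theorem A tend to $0$ as $d\to\infty$.

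### 1.3 Variance and bias

Let $X^x_{s,t}$ be the solution of (1) started from $x$ at time $s$. Put
$$\alpha_p=\sup_{s\le t,\;x}\frac{1+\mathbb E|X^x_{s,t}|^{2p}}{1+|x|^{2p}},\qquad W=\inf\mathbb E\big[(1+|\xi|^{2p}\vee|\xi'|^{2p})\,|\xi-\xi'|\big],$$
where the infimum is over couplings of $\xi\sim\mu_0$ and $\xi'\sim\pi_0$. The constant called $\alpha_p$ in [ARW] is an upper bound for this supremum. We bound it directly in Section 4.

**Theorem C** ([ARW, Theorem 1], corrected). Let $\epsilon>0$. Suppose that $\mu_0$ satisfies PI($1/K_0$) and $\mathbb E|X_0|^{4p}<\infty$. Suppose that $U$ is $C^1$ in $t$, with $\partial_tU_t$ of polynomial growth uniformly in $t$. Put
$$\kappa=K\wedge K_0,\qquad \phi_t=\partial_t\log\pi_t,\qquad V^2=\sup_{s\le t}\operatorname{var}_{\pi_sP_{s,t}}f_t.$$
Then:

(a) $\mu_t$ satisfies PI($c_t$), where $c_t=(1-e^{-2Kt/\epsilon})/K+e^{-2Kt/\epsilon}/K_0$.

(b) $\operatorname{var}S\le2\tau(\kappa)\sup_t\operatorname{var}_{\mu_t}f_t$.

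(c) $|\mathbb ES|\le\dfrac\epsilon K\,V\sup_t(\operatorname{var}_{\pi_t}\phi_t)^{1/2}+\alpha_p\tau(K)W[\nabla f]$.

(d) $V\le\sup_t(\operatorname{var}_{\pi_t}f_t)^{1/2}+C\epsilon$, with $C$ polynomial in $d$, $K^{-1}$, $M$, $\sup_t|x_t^\star|$ and $[\nabla f]$.

### 1.4 What is new

The main contribution is the proof of Theorem A in Sections 2–3. It uses none of the five tools listed in Section 1.1, and it does not use Theorem C.

The result is also stronger. It has an explicit rate, which I do not claim is optimal, and it covers the time integral $h=0$. It needs no third derivatives of $U$, no second derivatives of $f$, and no growth condition on $L$ or $W$. A lower bound on $\sigma_\ell^2$ replaces the lower bound on every $\varsigma_\ell(s)$.

Apart from these improvements, and a misplaced bracket in their variance limit, our statements differ from the printed ones in three ways. Section 5 shows that the printed versions fail.

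1. Their Theorem 4 does not list $M$ among the polynomially bounded quantities, although its proof uses this.
2. Their version of (a) has $e^{-Kt/\epsilon}$, although its proof gives $e^{-2Kt/\epsilon}$.
3. Their version of (c) has $\sup_t(\operatorname{var}_{\pi_t}f_t)^{1/2}$ in place of $V$, although the proof of their Lemma 25 gives $V$. By (d), the printed bound holds up to an additive $O(\epsilon^2)$.

### 1.5 Results used without proof

Besides basic theory of Lipschitz SDEs, Theorem A uses two classical facts.

- The measure $\pi_s$ is invariant for $Q^s$, and each $Q^s_u$ is a self-adjoint contraction of $L^2(\pi_s)$ [BGL].
- If $T=\sum T_j$ has independent centred summands and variance $1$, then $\operatorname{Kol}(T)\le6\sum\mathbb E|T_j|^3$ (Berry–Esseen; [F, §XVI.5]).

Theorem C also uses the following two.

- A density proportional to $e^{-U}$ with $\nabla^2U\succeq KI$ satisfies PI($1/K$) [BGL, §4.8].
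- The Euler scheme for (1) converges in probability at fixed times [KP, §10.2].

Blocking goes back to Bernstein [B], and comparison with frozen stationary processes is standard in the theory of local stationarity [DRW]. Synchronous coupling is classical and also appears in [ARW].

## 2. The coupling inequality

Write $A\lesssim A'$ if $A\le\Lambda^NA'$ for some $N$ depending only on $p$. Since $\Lambda\ge2$, this absorbs constants depending on $p$. Put $r=4p+2$.

**Moments.** Let $\xi\sim\pi_s$, $z=\xi-x_s^\star$ and $k\ge2$. Strong convexity and integration by parts give
$$K\,\mathbb E|z|^k\le\mathbb E\big\langle\nabla U_s(\xi),|z|^{k-2}z\big\rangle=(d+k-2)\,\mathbb E|z|^{k-2}.$$
By Jensen's inequality, $\|z\|_k^2\le(d+k-2)/K$. Hence $\|\xi\|_k\lesssim1$ for any $k$ depending only on $p$.

The mean value theorem gives
$$|f_t(x)-f_s(y)|\lesssim(1+|x|^{2p}+|y|^{2p})\,(|x-y|+|t-s|).$$
Taking $t=s$ and averaging over $y\sim\pi_s$ shows that $|f_s(x)|\lesssim1+|x|^{2p+1}$. Thus
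$$\|f_s(\xi)\|_3\lesssim1\qquad\text{for }\xi\sim\pi_s. \tag{3}$$
Since $2p/r+1/r=1/2$, Hölder's inequality also gives
$$\|f_t(\xi)-f_s(\xi')\|_2\lesssim\|\xi-\xi'\|_r+|t-s|\qquad\text{whenever }\|\xi\|_r,\|\xi'\|_r\lesssim1. \tag{4}$$

**Synchronous coupling.** Let $X$ and $Y$ solve (1) from time $t_0$, with the same Brownian motion and with potentials $U_t$ and $\tilde U_t$ respectively. The noise cancels in $X-Y$. Strong convexity of $U_t$ therefore gives, for almost every $t$,
$$\epsilon\frac d{dt}|X_t-Y_t|\le-K|X_t-Y_t|+|\nabla U_t(Y_t)-\nabla\tilde U_t(Y_t)|.$$
Integrating,
$$|X_t-Y_t|\le e^{-K(t-t_0)/\epsilon}|X_{t_0}-Y_{t_0}|+\frac1\epsilon\int_{t_0}^te^{-K(t-u)/\epsilon}\,|\nabla U_u(Y_u)-\nabla\tilde U_u(Y_u)|\,du. \tag{5}$$

Call $Y$ a *copy frozen at $s$ and started at $t_0$* if $\tilde U_t=U_s$ for all $t\ge t_0$, and $Y_{t_0}\sim\pi_s$ is independent of $B$. Such a copy is stationary, so each $f_s(Y_t)$ is exactly centred. In the next two lemmas, $Y$ is such a copy.

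**Lemma 1.** For $0\le t_0\le t\le1$,
$$\|f_t(X_t)-f_s(Y_t)\|_2\lesssim e^{-K(t-t_0)/\epsilon}+|t_0-s|+|t-s|.$$

*Proof.* By (U) and stationarity, $\|\nabla U_u(Y_u)-\nabla U_s(Y_u)\|_r\lesssim|u-s|$. Minkowski's inequality in (5) gives
$$\|X_t-Y_t\|_r\lesssim e^{-K(t-t_0)/\epsilon}\|X_{t_0}-Y_{t_0}\|_r+|t_0-s|+|t-s|.$$
The case $t_0=s=0$ shows that $\sup_t\|X_t\|_r\lesssim1$. Insert this bound in the general case and apply (4). ∎

**Lemma 2.** We have $0\le\varsigma_\lambda(s)\lesssim1$ and $|\varsigma_\lambda(s)-\varsigma_0(s)|\lesssim\lambda$. For every interval $I\subset[t_0,1]$,
$$\Big|\operatorname{var}\Big(\int_If_s(Y_t)\,m(dt)\Big)-\epsilon|I|\,\varsigma_\lambda(s)\Big|\lesssim\epsilon^2.$$

*Proof.* Let $Y'$ be a second copy frozen at $s$ and started at $t_0$, with starting point independent of $(Y_{t_0},B)$. Then $f_s(Y'_t)$ is centred and independent of $Y_{t_0}$. By (3)–(5),
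$$\rho_s(u)=\mathbb E\big[f_s(Y_{t_0})\big(f_s(Y_{t_0+\epsilon u})-f_s(Y'_{t_0+\epsilon u})\big)\big]\lesssim e^{-Ku}.$$
Also $\rho_s(u)=\pi_s\big((Q^s_{u/2}f_s)^2\big)$ is nonnegative and nonincreasing. In particular, $0\le\varsigma_0(s)\lesssim1$.

Let $h>0$. Then $\varsigma_\lambda(s)$ is the sum of the upper and lower Riemann sums of $\int_0^\infty\rho_s$ with mesh $\lambda$. These two sums differ by $\lambda\rho_s(0)$, which proves the first two claims.

If $I$ contains $J$ atoms of $m$, the variance equals $h^2\sum_{k\in\mathbb Z}(J-|k|)_+\,\rho_s(|k|\lambda)$. This differs from $\epsilon Jh\,\varsigma_\lambda(s)$ by at most
$$2h^2\sum_{k\ge1}k\rho_s(k\lambda)\lesssim\frac{h^2}{\sinh^2(K\lambda/2)}\lesssim\epsilon^2.$$
Finally, $\big|Jh-|I|\big|\le2h\lesssim\epsilon$.

If $h=0$, the variance is $2\epsilon\int_0^\infty(|I|-\epsilon u)_+\,\rho_s(u)\,du$, and the error is at most $2\epsilon^2\int_0^\infty u\rho_s(u)\,du\lesssim\epsilon^2$. ∎

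## 3. Proof of the central limit theorem

Let $n=\lceil\epsilon^{-4/5}\rceil$ and $\delta=1/n$, so that $\frac12\epsilon^{4/5}\le\delta\le\epsilon^{4/5}$. For $0\le j<n$, let $I_j=[j\delta,(j+1)\delta)$. Then $m(I_j)\le\delta+h\lesssim\delta$.

Choose arbitrary points $s_j\in I_j$. Let $Y^j$ be a copy frozen at $s_j$ and started at $j\delta$. Take the $n$ starting points, $X_0$ and $B$ to be mutually independent. Define
$$S_j=\int_{I_j}f_t(X_t)\,m(dt),\qquad Z_j=\int_{I_j}f_{s_j}(Y^j_t)\,m(dt),\qquad Z=\sum_jZ_j.$$
Each $Z_j$ depends only on its own starting point and on the increments of $B$ in $I_j$. So the $Z_j$ are independent and centred.

### Step 1: $S$ is close to $Z$

Lemma 1 and (2) give
$$\|S_j-Z_j\|_2\lesssim\tau(K)+\delta^2\lesssim\epsilon.$$
Summing these bounds would lose too much. To obtain cancellation, let each copy run for one more block, and put
$$Z_j'=\int_{I_j}f_{s_{j-1}}(Y^{j-1}_t)\,m(dt)\qquad(j\ge1).$$
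On $I_j$, the copy $Y^{j-1}$ has already run for time at least $\delta$. Since $e^{-K\delta/\epsilon}\le24\big(\epsilon/(K\delta)\big)^4\lesssim\delta$, Lemma 1 gives
$$\|S_j-Z_j'\|_2\lesssim\delta^2.$$

Hence $D_j=Z_j'-Z_j$ satisfies $\|D_j\|_2\lesssim\epsilon$, and it is centred. It depends only on the starting points and Brownian increments of blocks $j-1$ and $j$. Thus $D_i$ and $D_j$ are independent when $|i-j|\ge2$, and
$$\Big\|\sum_{j\ge1}D_j\Big\|_2^2\le3\sum_{j\ge1}\|D_j\|_2^2\lesssim n\epsilon^2.$$
Now
$$S-Z=(S_0-Z_0)+\sum_{j\ge1}(S_j-Z_j')+\sum_{j\ge1}D_j,$$
and therefore
$$\epsilon^{-1/2}\|S-Z\|_2\lesssim\epsilon^{-1/2}\big(\epsilon+\delta+\epsilon\sqrt n\big)\lesssim\epsilon^{1/10}. \tag{6}$$

### Step 2: the variance

Put $v=\|Z\|_2/\sqrt\epsilon$. By independence and Lemma 2,
$$\Big|v^2-\delta\sum_j\varsigma_\lambda(s_j)\Big|\lesssim n\epsilon\lesssim\epsilon^{1/5}.$$
In particular $v\lesssim1$, so (6) gives $|\epsilon^{-1}\operatorname{var}S-v^2|\lesssim\epsilon^{1/10}$. Consequently
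$$\Big|\epsilon^{-1}\operatorname{var}S-\delta\sum_j\varsigma_\lambda(s_j)\Big|\lesssim\epsilon^{1/10}.$$

This holds uniformly over the choice of the $s_j$, and $\operatorname{var}S$ does not depend on that choice. Average over $s_j$ uniform in $I_j$. The sum becomes exactly $\sigma_\lambda^2$, so no modulus of continuity is needed for the Borel function $\varsigma_\lambda$.

Lemma 2 gives $|\sigma_\lambda^2-\sigma_\ell^2|\lesssim|\lambda-\ell|$, which proves the first inequality of Theorem A. We also obtain $|v^2-\sigma_\ell^2|\lesssim\theta$, and hence
$$|v/\sigma_\ell-1|\lesssim\theta. \tag{7}$$

### Step 3: normal approximation

If $v<\sigma_\ell/2$, then (7) gives $1\lesssim\theta$ and the second inequality is trivial. Otherwise $1/v\lesssim1$.

Put $T=Z/(v\sqrt\epsilon)$ and $T'=S/(\sigma_\ell\sqrt\epsilon)$. By (3) and Minkowski's inequality, $\|Z_j\|_3\lesssim\delta$. The Berry–Esseen theorem gives
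$$\operatorname{Kol}(T)\lesssim n\delta^3\epsilon^{-3/2}\le\epsilon^{1/10}.$$
By (6) and (7), $\|T'-T\|_2\lesssim\theta$. Since $\Phi$ is $1$-Lipschitz, for every $u>0$ we have
$$\operatorname{Kol}(T')\le\operatorname{Kol}(T)+u+\mathbb P(|T'-T|>u)\lesssim\epsilon^{1/10}+u+\theta^2/u^2.$$
Taking $u=\theta^{2/3}$ proves Theorem A. ∎

**Proof of Corollary B.** Apply PI($1/K_0$) to $R\tanh(|x|^{2p+1}/R)$ and let $R\to\infty$. This gives
$$\mathbb E|X_0|^{4p+2}\le\big(\mathbb E|X_0|^{2p+1}\big)^2+(2p+1)^2K_0^{-1}\,\mathbb E|X_0|^{4p}. \tag{8}$$
Since $2p+1\le4p$, the right side is polynomially bounded. Also $\lambda$ is bounded, so for large $d$ we may take $\Lambda$ to be a fixed power of $d$. Finally, $\theta=\epsilon^{1/10}$ if $\ell>0$, and $\theta=O(\epsilon^{\min(b,1/10)})$ if $\ell=0$. Any sufficiently large $a$ works. ∎

## 4. Proof of Theorem C

By (8) and the moment bound in the proof of Lemma 1, $f_t(X_t)$ is bounded in $L^2$. The same coupling bounds every moment of $X^x_{s,t}$ uniformly in $s\le t$.

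For (a) and (b) we pass through the Euler scheme, as Liang, Mitra and Wibisono [LMW] do for a fixed potential. The contraction bound in the next lemma is due to Klartag and Ordentlich [KO]. We include a proof by integration by parts; see also [CLY]. Let $C_b^1$ denote the bounded $C^1$ functions with bounded gradient.

**Lemma 3.** Suppose that the law of $\xi$ satisfies PI($c$). Let $\xi'=F(\xi)+\sqrt{2\eta}\,G$, where $F$ is $C^1$ and $\gamma$-Lipschitz and $G$ is an independent standard Gaussian vector. Then the law of $\xi'$ satisfies PI($c'$) with $c'=\gamma^2c+2\eta$, and
$$\operatorname{var}\mathbb E[g(\xi')\mid\xi]\le\frac{\gamma^2c}{c'}\operatorname{var}g(\xi')\qquad(g\in C^1_b).$$

*Proof.* Write $\operatorname{var}g(\xi')=A+R$, where $A=\operatorname{var}\mathbb E[g(\xi')\mid\xi]$ and $R=\mathbb E\operatorname{var}(g(\xi')\mid\xi)$. Let $\bar g(y)=\mathbb Eg(y+\sqrt{2\eta}\,G)$. Gaussian integration by parts and Bessel's inequality give
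$$2\eta\,|\nabla\bar g(y)|^2=\big|\mathbb E[g(y+\sqrt{2\eta}\,G)\,G]\big|^2\le\operatorname{var}g(y+\sqrt{2\eta}\,G).$$
Applying PI($c$) to $\bar g\circ F$ yields $2\eta A\le\gamma^2cR$, which is equivalent to the stated contraction. The Gaussian Poincaré inequality gives $R\le2\eta\,\mathbb E|\nabla g(\xi')|^2$. Hence $A+R\le c'\,\mathbb E|\nabla g(\xi')|^2$. ∎

**Parts (a) and (b).** For $\eta<1/L$, consider the Euler scheme
$$\xi_{k+1}=\xi_k-\eta\nabla U_{k\epsilon\eta}(\xi_k)+\sqrt{2\eta}\,G_k,\qquad\xi_0=X_0.$$
Lemma 3 applies with $\gamma=1-K\eta$. So the law of $\xi_k$ satisfies PI($\hat c_k$), where $\hat c_0=1/K_0$ and $\hat c_{k+1}=\gamma^2\hat c_k+2\eta$. The transition operators preserve $C_b^1$, so the contraction factors multiply:
$$\operatorname{var}\mathbb E[g(\xi_k)\mid\xi_j]\le\gamma^{2(k-j)}\frac{\hat c_j}{\hat c_k}\operatorname{var}g(\xi_k)\qquad(j\le k).$$

Let $\eta\to0$ with $j\epsilon\eta\to s$ and $k\epsilon\eta\to t$. Then $(\xi_j,\xi_k)\to(X_s,X_t)$ in law, and $\hat c_k\to c_t$. This proves (a).

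With Cauchy–Schwarz, the same limit bounds the correlation of $g_1(X_s)$ and $g_2(X_t)$ by $e^{-K(t-s)/\epsilon}\sqrt{c_s/c_t}$, for $g_1,g_2\in C_b^1$. Since $c_t\le1/\kappa$, we have $\epsilon(\log c_t)'=2/c_t-2K\ge2(\kappa-K)$. Therefore
$$|\operatorname{cov}(g_1(X_s),g_2(X_t))|\le e^{-\kappa(t-s)/\epsilon}\,(\operatorname{var}_{\mu_s}g_1)^{1/2}(\operatorname{var}_{\mu_t}g_2)^{1/2}. \tag{9}$$
By density, (9) holds for all square-integrable $g_1,g_2$. Take $g_1=f_s$ and $g_2=f_t$, integrate against $m\otimes m$, and use (2). This proves (b).

**The constant $\alpha_p$.** For $s\le t$, (U) gives $K|x_t^\star-x_s^\star|\le|\nabla U_t(x_s^\star)|\le M(t-s)$. So $t\mapsto x_t^\star$ has a Lipschitz constant $M_\star\le M/K$. For $y(t)=\|X^x_{s,t}-x_t^\star\|_{2p}$, Itô's formula and Jensen's inequality give
$$\epsilon\,(y^{2p})'\le2p\,y^{2p-2}\big(-Ky^2+\epsilon M_\star y+d+2p-2\big).$$
Hence
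$$y(t)\le\max\Big\{|x-x_s^\star|,\ \epsilon M_\star/K+\sqrt{(d+2p-2)/K}\Big\}.$$
This bounds $\alpha_p$ in terms of $\epsilon,p,K,d,M_\star$ and $\sup_t|x_t^\star|$, the same parameters as in [ARW].

**Part (c).** Fix $t$ and put $\psi_s=P_{s,t}f_t$. By (5), the map $x\mapsto X^x_{s,t}$ is $e^{-K(t-s)/\epsilon}$-Lipschitz. Integrating along the segment from $x$ to $y$ and taking expectations gives
$$|\psi_s(x)-\psi_s(y)|\le\alpha_p[\nabla f]\,e^{-K(t-s)/\epsilon}\,(1+|x|^{2p}\vee|y|^{2p})\,|x-y|. \tag{10}$$

Let $H(s)=\pi_s\psi_s$, so that $H(t)=0$. For $u<s\le t$,
$$H(s)-H(u)=\int_u^s\pi_w(\phi_w\psi_s)\,dw+(\pi_u-\pi_uP_{u,s})\psi_s.$$
The densities $\pi_w$ have a common Gaussian bound, and $\phi_w$ and $\psi_s$ have uniform polynomial growth. This justifies differentiating $\pi_w$ under the integral. It also shows that the integrand is uniformly bounded and continuous in $w$.

The last term is $O((s-u)^2)$, uniformly in $u$ and $s$. Indeed, start the diffusion and a copy frozen at $u$ from the same point of law $\pi_u$ at time $u$. By (5), their $L^r$ distance at time $s$ is $O((s-u)^2)$. Now apply (10) and Hölder's inequality.

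Thus $H$ is Lipschitz, with left derivative $\pi_s(\phi_s\psi_s)$. Since $\pi_s\phi_s=0$, this derivative is the covariance of $\phi_s(X_s)$ and $f_t(X_t)$ for the diffusion started from $\pi_s$ at time $s$. The law $\pi_s$ satisfies PI($1/K$), so (9) applies to that diffusion with $\kappa=K$. Integrating over $s$,
$$|H(0)|\le\frac\epsilon K\,V\sup_s(\operatorname{var}_{\pi_s}\phi_s)^{1/2}.$$

Finally, $\mathbb Ef_t(X_t)=H(0)+(\mu_0-\pi_0)\psi_0$. By (10), the last term is at most $\alpha_p[\nabla f]We^{-Kt/\epsilon}$ in absolute value. Integrating against $m$ and using (2) proves (c).

**Part (d).** Fix $s\le t$ and $t_0<s$, allowing $t_0<0$. Run (1) from time $t_0$ with initial law $\pi_s$ and with potential $U_{u\vee s}$ at time $u$. Then $X_t\sim\pi_sP_{s,t}$. Let $Y$ be a copy frozen at $t$ and started at $t_0$. Since $t-(u\vee s)\le\min(t-u,1)$, inequality (5) gives
$$\|X_t-Y_t\|_r\lesssim e^{-K(t-t_0)/\epsilon}+\min(\epsilon,1).$$
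Apply (4) with equal times and let $t_0\to-\infty$. The standard deviations of $f_t$ under $\pi_sP_{s,t}$ and under $\pi_t$ then differ by at most $C\epsilon$. Only the quantities listed in (d) enter these estimates. ∎

## 5. Why the three corrections are needed

**1. The growth of $M$ must be restricted.** Take
$$U_t(x)=\tfrac12k_t|x|^2,\qquad k_t=2+\cos(2\pi2^dt),\qquad f_t(x)=x_1,\qquad\mu_0=\pi_0.$$
Then $K=1$, $L=K_0=3$, $x_t^\star=0$, $W=0$ and $\varsigma_\ell(t)\ge\varsigma_0(t)=2/k_t^2$. All hypotheses listed in [ARW, Theorem 4] hold, while $M$ is exponential in $d$.

Let $\epsilon=d^{-a}$ and $h=\epsilon^2$, for any $a>0$. Put $A(u,t)=\epsilon^{-1}\int_u^tk_w\,dw$. The first coordinate of $X$ is a centred Gaussian process with covariance
$$\tfrac13e^{-A(0,s)-A(0,t)}+\frac2\epsilon\int_0^{s\wedge t}e^{-A(u,s)-A(u,t)}\,du.$$
We have $|A(u,t)-2(t-u)/\epsilon|\le2^{-d}/\epsilon\to0$. So this positive covariance is uniformly $1+o(1)$ times the one obtained with $k\equiv2$. By Theorem A for that constant potential, $\epsilon^{-1}\operatorname{var}S\to1/2$.

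However, $\sigma_0^2=\int_0^12k_t^{-2}\,dt=4/(3\sqrt3)$. Since $S$ is centred Gaussian, both conclusions fail.

**2. The exponent in (a).** Take $d=1$, $U_t=x^2/2$ and $\mu_0=N(0,1/2)$, so that $K=1$ and $K_0=2$. For $t>0$,
$$\operatorname{var}X_t=1-\tfrac12e^{-2t/\epsilon}>1-\tfrac12e^{-t/\epsilon}.$$
The function $g(x)=x$ violates the printed inequality and gives equality in (a).

**3. The variance in (c).** Fix any $\epsilon>0$. Take $d=1$, $U_t=k_tx^2/2$ with $k_t=\beta(1+4t)$, and $\mu_0=\pi_0$. Then $X_t$ is centred Gaussian, and $q_t=k_t\mathbb EX_t^2$ solves
$$q'=(k'/k)\,q+(2k/\epsilon)(1-q),\qquad q_0=1.$$
Thus $q_t\ge1$, and $q_t\to1+4t$ uniformly as $\beta\downarrow0$. Fix $\beta$ so that $q_t\ge3$ on $[3/4,1]$.

For an integer $p$, let $f_t(x)=(k_tx^2)^p/(2p-1)!!-1$. Then $\pi_tf_t=0$ and
$$\operatorname{var}_{\pi_t}f_t\le\frac{(4p-1)!!}{((2p-1)!!)^2}\le4^p.$$
Since $W=0$, the printed bias bound is $O(2^p)$ as $p\to\infty$. But for both $h=0$ and $h=1/4$,
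$$\mathbb ES=\int(q_t^p-1)\,m(dt)\ge(3^p-1)/4.$$
So both printed bias bounds fail for large $p$.
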